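# Belief and Survey Propagation guided decimation fail at density $O(2^k/k)$, in fixed and in adaptive order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Belief Propagation (BP) and Survey Propagation (SP) guided decimation, with any number of iterations, fail on random $k$-SAT at every clause density $r\ge 1000\cdot 2^k/k$. For BP this makes the constant in Coja-Oghlan's theorem explicit. For SP it removes the factor $\ln k$ from Hetterich's bound and reaches the order conjectured by Coja-Oghlan. We also prove that, for any fixed number of iterations, both algorithms fail at density $O(2^k/k)$ under every adaptive rule for choosing the next variable, including the "most biased variable" rule.

## 1. Introduction

Let $\Phi$ consist of $m=\lceil rn\rceil$ distinct, uniformly random clauses, each on $k\ge3$ distinct variables out of $n$. Write
$$r=\rho\,2^k/k .$$
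The parameters $k,\rho$ are fixed and $n\to\infty$. Constants in $\Omega(n)$ may depend on them.

### 1.1 Previous results

Coja-Oghlan [1] proved that BP guided decimation, run in the natural variable order, has success probability $e^{-\Omega(n)}$ once $\rho\ge\rho_0$. The constant $\rho_0$ is unspecified. The proof takes $\rho_0\ge e^{1/c}$, and the only value offered for $c$ is $10^{-10^{10}}$. That paper leaves two problems open.

* **Survey Propagation.** It conjectures that SP guided decimation also fails at constant $\rho$. The best known result is due to Hetterich [2]. He proved that the basic version `SPdec` fails for $\rho\ge(1+o_k(1))\ln k$, in the variant of the model with independent literals. This does not separate `SPdec` from the algorithm `Fix` [3], which succeeds for $\rho\le(1-o_k(1))\ln k$.
* **Adaptive orders.** It asks for an analysis of the rule that always assigns a most biased variable. I know of no earlier failure bound at constant $\rho$ for this rule.

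Bresler and Huang [4], following Gamarnik and Sudan [5], ruled out all local algorithms for $\rho\ge(\kappa^*+o_k(1))\ln k$, where $\kappa^*\approx4.911$. That class can simulate `Fix`, so no such general bound holds at constant $\rho$.

For the easier problem $k$-XORSAT, the exact threshold of BP guided decimation is known [6]. There, a well-chosen variable order raises it all the way to the clustering threshold [7].

### 1.2 The algorithms

A clause is a set of literals, and $\bar l$ is the negation of $l$. A *message passing rule* is a pair of functions $\psi,\phi:[0,\infty]^2\to[0,1]$. On a given formula, start from $p^0_{l\to a}=1/2$ for all $l\in a$, and put
$$u^\ell_{a\to l}=-\ln\Big(1-\prod_{l'\in a\setminus\{l\}}p^\ell_{l'\to a}\Big),\qquad H^\ell(l)=\sum_{a\ni l}u^\ell_{a\to l},$$
$$H^\ell_a(l)=\sum_{a'\ni l,\ a'\ne a}u^\ell_{a'\to l},\qquad p^{\ell+1}_{l\to a}=\psi\big(H_a^\ell(l),H^\ell(\bar l)\big).$$

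A *decimation step* selects an unassigned variable $v$ and runs $\omega$ iterations on the current formula. It sets $v$ to true with probability $\phi(H^\omega(v),H^\omega(\bar v))$, and to false otherwise. It then deletes satisfied clauses and false literals. Empty clauses carry no messages. The algorithm performs $n$ steps.

Call the rule *regular* if, for all finite arguments,
$$|\psi(g,h)-\psi(g',h')|\le|g-g'|+|h-h'|,\qquad \psi(h,h)\le\tfrac12,\qquad |2\phi(g,h)-1|\le|g-h|.$$
Nothing is assumed at infinite arguments.

For $0\le\gamma\le1$ consider
$$\psi(g,h)=\frac{e^h-\gamma}{e^g+e^h-\gamma},\qquad \phi(g,h)=\frac{e^g-\gamma/2}{e^g+e^h-\gamma}.$$
The denominator is at least $\max(e^g,e^h)$. Hence both partial derivatives of $\psi$ have absolute value at most $1$, and $|2\phi-1|\le|e^g-e^h|/\max(e^g,e^h)\le|g-h|$. Also $\psi(h,h)\le1/2$, so these rules are regular.

The case $\gamma=0$ is the algorithm `BPdec` of [1]. The case $\gamma=1$ is `SPdec` of [2], which splits the probability of the "free" state equally between true and false. Intermediate values give the interpolating messages of [8].

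### 1.3 New results

Probabilities below are over both the formula and the coins of the algorithm. The number $m/2^k$ is the expected number of clauses violated by a uniformly random assignment.

**Theorem 1 (natural order, any number of iterations).** *Let $\rho\ge1000$. Run decimation with a regular rule in the natural variable order. The number $\omega$ may be any function of $n$, the step, and the isomorphism type of the current formula. With probability $1-e^{-\Omega(n)}$ the output does not satisfy $\Phi$, and it violates at least*
$$\big(1-20\sqrt{(\ln\rho)/\rho}\,\big)\,m/2^k$$
*clauses.*

A *selection rule* chooses the next variable as an arbitrary, possibly randomised, function of $\Phi$ and all previous steps. It need not be local or efficiently computable.

**Theorem 2 (any selection rule).** *There is an absolute constant $\rho_1$ with the following property. Let $\rho\ge\rho_1$ and $\omega\le\rho^{1/25}$. Run decimation with a regular rule and any selection rule. With probability $1-e^{-\Omega(n)}$ the output violates at least $(1-2\rho^{-1/4})\,m/2^k$ clauses.*

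By Markov's inequality, in both theorems all but an $e^{-\Omega(n)}$ fraction of formulas have success probability $e^{-\Omega(n)}$. Thus Theorem 1 contains the main theorem of [1], with $\rho_0=1000$. It also shows that `SPdec` is strictly weaker than `Fix` for large $k$.

The order $2^k/k$ in Theorem 2 is optimal for the class considered. Indeed, the class contains the Unit Clause algorithm (take $\omega=0$ and $\phi=1/2$ at finite arguments), which succeeds with non-vanishing probability for $\rho<1$ [9].

**Scope.** The conjecture in [1] refers to the full heuristic of [10], which also uses deterministic rounding and a final local search. We prove it for the basic algorithm studied in [2], and do not treat those additions. The most biased variable rule with unbounded $\omega$ remains open.

**Method.** We take from [1] the strategy of comparing the algorithm with fair coin tosses until $O(n/k)$ variables remain. There are two new ingredients.

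The first is a law of large numbers that holds simultaneously for all profiles of incoming messages. It makes it unnecessary to linearise the iteration, or to know the typical size of the SP messages.

The second is a transfer principle showing that an adaptive order can barely distort the relevant clauses. Its proof uses a tree of replicas, an idea from the branching overlap gap property [11] and its use for online algorithms [12]. Here the replicas share the instance and resample the coins.

## 2. Tools

Put $\nu=n/k$. Throughout, $\rho\ge1000$ and $n$ is sufficiently large.

### 2.1 The Poisson model

Let each possible clause occur an independent Poisson number of times with mean $\lambda=\rho\nu/\binom nk$. Copies count as different clauses. The expected total number of clauses is $rn$.

With probability $\Omega(n^{-1/2})$ there are exactly $m$ clauses, all distinct. Conditioning on this recovers the original model. It therefore suffices to prove both theorems in the Poisson model, which we use from now on.

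We use the standard facts
$$\mathbb E\exp\sum_{a\in\Phi}w_a=\exp\sum_a\lambda(e^{w_a}-1),\tag{1}$$
$$\mathbb P(\mathrm{Po}(\mu)\ge z)\le(e\mu/z)^z,\qquad \mathbb P(\mathrm{Po}(\mu)\le(1-\delta)\mu)\le e^{-\delta^2\mu/2}.\tag{2}$$

For a function $q\ge0$ on literals, write $z_v=q(v)+q(\bar v)$.

**Lemma 3.** $\displaystyle\mathbb E\sum_{a\in\Phi}\prod_{l\in a}q(l)\le\rho\nu\exp\Big(\frac1\nu\sum_v(z_v-1)\Big).$

*Proof.* The left side is $\rho\nu\,e_k(z)/\binom nk$, where $e_k$ is the elementary symmetric polynomial. Let $\bar z$ be the average of the $z_v$. Maclaurin's inequality gives $e_k(z)/\binom nk\le\bar z^k\le e^{k(\bar z-1)}$. ∎

Fix a set $S$ of variables and an assignment outside $S$, both independent of $\Phi$. The *residual formula* $F$ on $S$ consists of the restrictions to $S$ of the clauses not yet satisfied.

We extend a function $q$ on the literals of $S$ by giving value $1$ to false literals and $0$ to true literals outside $S$. Then Lemma 3 holds for $F$, with the sum in the exponent restricted to $S$.

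### 2.2 A uniform law of large numbers

Fix $0<\tau\le1/2$ and let
$$\chi_j(\eta)=\min\{-\ln(1-\eta),\ \tau/j\}.$$
This function is nondecreasing and $2$-Lipschitz, and it vanishes at $0$.

A *profile* is a map $q$ from the literals of $S$ to $[0,1]$. It is *admissible* if $\sum_{v\in S}(z_v-1)_+\le\nu$. It is a *grid profile* if its values lie in $\tau\mathbb Z\cup\{1\}$. Define
$$T_q(l)=\sum_{a\in F,\ a\ni l}\chi_{|a|}\Big(\prod_{l'\in a\setminus\{l\}}q(l')\Big),\qquad \Lambda_q(l)=\mathbb E\,T_q(l).$$
The product omits $l$, and clause intensities do not depend on the sign of $l$. Hence
$$\Lambda_q(l)=\Lambda_q(\bar l)\quad\text{for every profile }q.$$

**Lemma 4.** *The following statements hold for $F$. They also hold if all clauses longer than a given bound are omitted.*

*(a) If $q\le q'$ are admissible, then $\Lambda_q(l)\le6\rho$ and*
$$0\le\Lambda_{q'}(l)-\Lambda_q(l)\le6\rho\|q'-q\|_1/\nu .$$

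*(b) Let $0<\epsilon\le1$ and $s>0$. With probability at least*
$$1-(6/\tau)^{2|S|}\exp\Big(-\frac{s\epsilon^2}{24\rho\tau}\Big),$$
*every admissible grid profile $q$ has fewer than $s$ literals with $|T_q(l)-\Lambda_q(l)|>\epsilon$.*

*Proof.* (a) Let $v$ be the variable of $l$. Without $\chi$ and without a length bound, the expectation defining $\Lambda_q(l)$ is $f=\lambda e_{k-1}((z_w)_{w\ne v})$.

We have $\lambda\binom{n-1}{k-1}=\rho$ and $\lambda\binom{n-2}{k-2}\le\rho/\nu$. Also $(1+\nu/(n-i))^{k-i}\le e$ for $i=1,2$. At admissible profiles, Maclaurin's inequality therefore gives
$$f\le e\rho,\qquad \partial f/\partial z_w\le e\rho/\nu .$$
All profiles between $q$ and $q'$ are admissible. Applying $\chi$ multiplies each term, and each increment, by at most $2$. Omitting clauses only removes nonnegative terms and increments.

(b) Fix $q$, a set $U$ of at least $s$ literals, and signs $\zeta_l=\pm1$ for $l\in U$. Write $\sum_{l\in U}\zeta_lT_q(l)=\sum_{a\in\Phi}w_a$. Then $|w_a|\le\tau$, and (a) gives $\sum_a\lambda w_a^2\le6\rho\tau|U|$.

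Apply (1) to $\theta w_a$ with $\theta=\epsilon/(12\rho\tau)$, using $e^y-1-y\le y^2$ for $|y|\le1$. The sum exceeds its mean by $\epsilon|U|$ with probability at most $\exp(-|U|\epsilon^2/(24\rho\tau))$. There are at most $(2/\tau)^{2|S|}3^{2|S|}$ choices of $(q,U,\zeta)$. ∎

### 2.3 Comparison with fair coins

Let $\mathbb Q$ be the law of the formula and the actual run. Let $\mathbb P$ be the law when variables are selected by the same rule but receive fair random values. We extend the selection rule arbitrarily to histories on which it is undefined.

Under $\mathbb P$, the run reveals, one coordinate at a time, a uniform assignment $\sigma$ that is independent of $\Phi$.

Let $\mathcal F_t$ be generated by $\Phi$ and the first $t$ steps. If $v$ is selected at step $t$, put
$$\alpha_t=2\phi(H^\omega(v),H^\omega(\bar v))-1,\qquad \beta_t=\mathbb E_{\mathbb P}[\alpha_t^2\mid\mathcal F_{t-1}].$$

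**Lemma 5.** *(a) Let $t\le n$ be a stopping time. Let $\mathcal E\in\mathcal F_t$ be an event on which $\sum_{s\le t}\beta_s\le\Delta$. Then $\mathbb Q(\mathcal E)^2\le e^\Delta\,\mathbb P(\mathcal E)$.*

*(b) Let $x_0\ge4$ and $t_0=\max(0,n-\lfloor x_0\nu\rfloor)$. Suppose that*
$$\mathbb Q\Big(\sum_{t\le t_0}\beta_t>\nu\Big)\le e^{-\Omega(n)}.\tag{3}$$
*Then with $\mathbb Q$-probability $1-e^{-\Omega(n)}$ the output violates at least $(1-\sqrt{2x_0/\rho})\,m/2^k$ clauses. If $\rho>1+x_0\ln2$, it also violates at least one clause.*

*Proof.* (a) The likelihood ratio is $W_t=\prod_{s\le t}(1+\alpha_s\xi_s)$, where $\xi_s=\pm1$ is the value assigned at step $s$. The process $W_t^2\exp(-\sum_{s\le t}\beta_s)$ is a $\mathbb P$-supermartingale. Apply optional stopping and Cauchy–Schwarz to $\mathbb Q(\mathcal E)=\mathbb E_{\mathbb P}[W_t\mathbf 1_{\mathcal E}]$.

(b) Let $\mathcal E_y$ be the event that the partial assignment after $t_0$ steps has a completion violating at most $y$ clauses. Under $\mathbb P$, given $\mathcal F_{t_0}$, the assignment $\sigma$ is a uniformly random completion. Unconditionally, $\sigma$ violates $\mathrm{Po}(\rho\nu)$ clauses. Hence
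$$\mathbb P(\mathcal E_y)\le2^{x_0\nu}\,\mathbb P(\mathrm{Po}(\rho\nu)\le y).$$
The last probability is $e^{-\rho\nu}$ for $y=0$. By (2), it is at most $e^{-x_0\nu+O(1)}$ for $y=(1-\sqrt{2x_0/\rho})m/2^k$. Now use (3), part (a) with $\Delta=\nu$, and $x_0>1+x_0\ln2$. ∎

## 3. Proof of Theorem 1

For a family $A$ of clauses, let $V(A)$ be its set of variables and let $\|A\|=\sum_{a\in A}|a|$.

**Proposition 6.** *Let $F$ be the residual formula on a fixed set $S$ of $N=x\nu$ variables, where $x\ge200\ln\rho$. Put $M=Ne^{-x/25}$. With probability at least $1-3e^{-M/16}$,*
$$\sum_{v\in S}\big(2\phi(H^\ell(v),H^\ell(\bar v))-1\big)^2\le3M\qquad\text{for all }\ell\ge0.$$

*Proof.* Put $\epsilon=e^{-x/50}$ and $\tau=\epsilon^5$, so that $M=\epsilon^2N$. Since $x\ge1381$ and $\rho\le e^{x/200}$,
$$\rho x\epsilon\le2\cdot10^{-6}.\tag{4}$$

**Three properties of $F$.** We show that each of the following fails with probability at most $e^{-M/16}$.

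* **(R1)** Every admissible grid profile has fewer than $M/100$ literals with $|T_q-\Lambda_q|>\epsilon/4$.
* **(R2)** The clauses of length at most $x/4$ have total length at most $M/10$.
* **(R3)** Every $A\subseteq F$ with $\|A\|\le2M$ satisfies $\|A\|\le|V(A)|+M/8$.

For (R1), Lemma 4(b) and (4) bound the failure probability by
$$\exp\Big(2N\big(\tfrac x{10}+\ln6\big)-\frac N{38400\rho\epsilon}\Big)\le e^{Nx-13Nx}.$$

For (R2), apply Lemma 3 with $q\equiv1/8$ on $S$. The expected number $\mu$ of these short clauses is at most $8^{x/4}\rho\nu e^{-3x/4}$, so $e^{x/6}\mu\le\nu e^{-x/25}=M/x$. By (1), their total length $Z$ satisfies $\mathbb Ee^{2Z/3}\le e^{M/x}$. Therefore
$$\mathbb P(Z>M/10)\le e^{M/x-M/15}\le e^{-M/16}.$$

For (R3), put $y=N/(6M)$, so that $\ln y\ge53$. For $B\subseteq S$ with $|B|\le2M$, let $F[B]$ be the family of clauses whose variables all lie in $B$. Apply Lemma 3 with $q=y$ on the literals of $B$ and $q=0$ on the other literals of $S$. Together with (1), this gives
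$$\mathbb E\,y^{\|F[B]\|}\le\exp(\rho\nu e^{-x/3})\le e^{M/x}.$$
Also $\sum_{B\subseteq S}y^{-|B|}\le e^{N/y}=e^{6M}$. So the probability that some such $B$ has $\|F[B]\|>|B|+M/8$ is at most
$$e^{M/x+6M-53M/8}\le e^{-M/2}.$$
Taking $B=V(A)$ gives (R3).

**Tracing the iteration.** Assume (R1)–(R3). Define
$$T^\ell(l)=\sum_{a\ni l}\min\{u^\ell_{a\to l},\ \tau/|a|\},\qquad c_\ell(l)=\psi(T^\ell(l),T^\ell(\bar l)),$$
$$A_\ell=\{a:\ u^\ell_{a\to l}>\tau/|a|\text{ for some }l\in a\},\qquad I_\ell=\{v:\ |T^\ell(v)-T^\ell(\bar v)|>\epsilon\}.$$
Put $A_{-1}=I_{-1}=\emptyset$ and $c_{-1}\equiv1/2$.

Suppose that $l\in a$, and that the variable of $l$ lies neither in $I_\ell$ nor in a clause of $A_\ell\setminus\{a\}$. Then
$$|p^{\ell+1}_{l\to a}-c_\ell(l)|\le\tau\quad\text{and}\quad c_\ell(l)\le\tfrac12+\epsilon.\tag{5}$$
For $\ell=-1$ this is trivial. For $\ell\ge0$ it follows from regularity, since $H^\ell(\bar l)=T^\ell(\bar l)$ and $|H^\ell_a(l)-T^\ell(l)|\le\tau$.

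We prove by induction on $\ell\ge-1$ that
$$|I_\ell|\le M/50,\qquad\|A_\ell\|\le M.\tag{6}$$

*The bound on $I_{\ell+1}$.* Let $B=I_\ell\cup V(A_\ell)$, so that $|B|\le1.02M$. On the literals of $B$, set $q=0$ and $q'=1$. Elsewhere, obtain $q(l)\le q'(l)$ by rounding the endpoints of $[c_\ell(l)-\tau,c_\ell(l)+\tau]\cap[0,1]$ outwards to the grid.

By (5), we have $q(l)\le p^{\ell+1}_{l\to a}\le q'(l)$ for all $l\in a$. Hence $T_q\le T^{\ell+1}\le T_{q'}$.

Both profiles are admissible, because $N(2\epsilon+4\tau)+|B|\le3\epsilon N\le\nu$. Moreover, $\|q'-q\|_1\le8\tau N+2|B|\le3M$. Lemma 4(a) and (4) give
$$\Lambda_{q'}-\Lambda_q\le18\rho x\epsilon^2\le\epsilon/2.$$
By (R1), for all but $M/50$ variables $v$, both $T^{\ell+1}(v)$ and $T^{\ell+1}(\bar v)$ lie in $[\Lambda_q(v)-\epsilon/4,\ \Lambda_{q'}(v)+\epsilon/4]$. This interval has length at most $\epsilon$, so $|I_{\ell+1}|\le M/50$.

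*The bound on $A_{\ell+1}$.* Let $a\in A_{\ell+1}$ have length $j>x/4$, so that $j\ge346$. Some product of $j-1$ of the messages $p^{\ell+1}_{l\to a}$ exceeds $\tau/(2j)$. The number of these messages that are at most $0.51$ is therefore at most
$$1+1.5\ln(2j/\tau)\le1+0.6j+1.5\ln(2j)\le2j/3.$$
By (5), at least a third of the variables of $a$ lie in $I_\ell$ or in a clause of $A_\ell\setminus\{a\}$.

Suppose that $\|A_{\ell+1}\|>M$. By (R2), and since $k\le M/10$, there is a family $A'\subseteq A_{\ell+1}$ of clauses longer than $x/4$ with $0.9M\le\|A'\|\le M$. Let $d_v$ be the number of clauses of $A=A'\cup A_\ell$ that contain $v$. Counting the occurrences just found, and using (R3), we get
$$0.3M\le\sum_{v\in I_\ell\text{ or }d_v\ge2}d_v\le|I_\ell|+2\sum_{v\in V(A)}(d_v-1)\le\frac M{50}+\frac M4 .$$
This is a contradiction, so (6) holds.

Outside $I_\ell\cup V(A_\ell)$ we have $H^\ell=T^\ell$, and hence $|2\phi-1|\le\epsilon$. The sum in the proposition is thus at most $1.02M+\epsilon^2N\le3M$. ∎

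**Proof of Theorem 1.** The law of $\Phi$ is invariant under renaming variables. We may therefore select each variable uniformly among the unassigned ones. Under $\mathbb P$, the order and the values are then independent of $\Phi$.

Put $x_0=200\ln\rho$ and $M_N=Ne^{-N/(25\nu)}$. For $x_0\nu\le N\le n$, call $N$ *bad* if the conclusion of Proposition 6 fails when $N$ variables remain. If no $N'>N$ is bad, then
$$\sum_{t\le n-N}\beta_t\le\sum_{N'>N}3e^{-N'/(25\nu)}\le75\nu e^{-N/(25\nu)}\le M_N/18.$$
By Lemma 5(a), the $\mathbb Q$-probability that $N$ is the largest bad value is at most
$$\big(3e^{M_N/18-M_N/16}\big)^{1/2}.$$
This is $e^{-\Omega(n)}$ uniformly in $N$, since $M_N\ge\nu e^{-k/25}$.

If no value is bad, the same summation gives $\sum_{t\le t_0}\beta_t\le\nu$. Thus (3) holds. Finally, $1+200\ln2\cdot\ln\rho<\rho$ for $\rho\ge1000$, so Lemma 5(b) proves the theorem. ∎

## 4. A transfer principle for adaptive orders

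Under an adaptive order, the residual formula need not be Poisson. A union bound over the set of unassigned variables would cost about $\ln k$ per variable. This section removes that dependence on $k$.

We work under $\mathbb P$. By conditioning on its private randomness, we assume that the selection rule is deterministic. All estimates are uniform in the rule.

A *scale* is a fixed real number $X\ge\sqrt\rho$. Thus $\rho\le X^2$. By choosing $\rho_1$ large, we may assume that all scales exceed any required absolute constant, and we do so without comment.

Let $S_X$ be the set of the last $\min(n,X\nu)$ variables to be assigned. We suppress the rounding of $X\nu$, which is absorbed by the slack in the estimates. *Time $X$* is the moment when exactly the variables of $S_X$ are unassigned. Larger scales are therefore earlier times. A *history* includes $\Phi$.

Literals are called true or false with respect to the final assignment $\sigma$. Define
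$$J_X(S,\sigma)=\{k\text{-clauses with at most }\sqrt X\text{ true literals, all of them on }S\},$$
$$G_X=\Phi\cap J_X(S_X,\sigma).$$
We have $G_X\subseteq G_Y$ for $X\le Y$. If a clause is unsatisfied and has at most $\sqrt X$ unassigned variables at some moment from time $X$ onwards, then it belongs to $G_X$.

### 4.1 Estimates for a fixed set

**Lemma 7.** *Fix $\sigma$ and a set $S$ with $|S|\le X\nu$. Let $G=\Phi\cap J_X(S,\sigma)$.*

*(a) The expected number of clauses of $G$ with at most $i$ true literals is at most $e\rho\nu X^i$.*

*(b) For a fixed set $D$ of variables, the expected number of clauses of $G$ with at most $2\sqrt X$ variables in $D$ is at most $\nu\exp(X^{0.51}-|D|/(2\nu))$.*

*(c) Let $\sqrt X/4\le j\le\sqrt X$ and $1\le b\le\nu\sqrt j$. With probability at least $1-e^{-20b}$, the following holds for every $B\subseteq S$ with $|B|\le b$. Fewer than $100b/j$ clauses of $G$ have at least $j$ variables in $B$ and at most $j^{0.9}$ true literals outside $B$.*

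*Proof.* Let $q$ equal $1$ on false literals, $1/X$ on true literals of $S$, and $0$ on all other true literals. Lemma 3 gives (a).

For (b), change $q$ to $1/X$ on the false literals of $D$. Each clause in question has weight at least $X^{-3\sqrt X}$, and $\sum_v(z_v-1)\le\nu-|D|/2$. Now use Lemma 3 and $e\rho X^{3\sqrt X}\le\exp(X^{0.51})$.

For (c), fix $B$ and put $\theta=j\nu/(2b)\ge\sqrt j/2$. Change the original $q$ to $\theta$ on both literals of each variable in $B$. By Lemma 3, the number of clauses in question is Poisson with mean at most
$$\rho\nu e^{j+1}X^{j^{0.9}}\theta^{-j}\le\nu\theta^{-0.9j}.$$
By (2), it reaches $100b/j=50\nu/\theta$ with probability at most $(\theta^{-j/2})^{100b/j}=\theta^{-50b}$. There are at most $(eX\nu/b)^b\le\theta^{4b}$ sets $B$. ∎

### 4.2 The principle

Call $M$ *allowed at scale $X$* if $M/\nu$ is a constant in $[e^{-\sqrt X},X^{0.01}]$. It is then allowed at all larger scales.

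An *$(X,M)$-typical property* assigns to every pair $(S,\sigma)$ with $|S|=|S_X|$ a family $\mathcal H(S,\sigma)$ of formulas with clauses in $J_X(S,\sigma)$, such that for each fixed pair
$$\mathbb P\big(\Phi\cap J_X(S,\sigma)\notin\mathcal H(S,\sigma)\big)\le e^{-10M}.$$

Let $\mathcal N_Y$ be the family of clauses of $G_{Y^{3/2}}$ with at most $\sqrt Y$ true literals. Note that $G_Y\subseteq\mathcal N_Y$.

**Proposition 8.** *The following statements hold whenever $M$ is allowed at the scale in question.*

**Tr$(X)$ (transfer).** *Let $\mathcal H$ be an $(X,M)$-typical property. With probability at least $1-e^{-M}$, the formula $G_X$ can be turned into a member of $\mathcal H(S_X,\sigma)$ by adding and deleting at most $MX^{-2/3}$ clauses in total.*

**Un$(Y)$ (unpredictability), for $Y<k$.** *Let $\mathcal L\subseteq\Phi$ be a list of at most $\nu\exp(Y^{0.6})$ clauses, determined by the history at time $Y$. With probability at least $1-e^{-2M}$:*

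* $|\mathcal N_Y|\le\nu\exp(Y^{0.52})$*, and*
* *at most $MY^{-0.7}$ members of $\mathcal N_Y$ lie in $\mathcal L$ or have at most $\sqrt Y$ variables in $S_Y$.*

For $X\ge k$, the set $S_X$ contains all variables, so Tr$(X)$ is immediate from the independence of $\sigma$ and $\Phi$. We prove two implications:

* Un$(Y)$ follows from Tr$(Y^{3/2})$ and, if $Y^{3/2}<k$, from Un$(Y^{3/2})$.
* For $X<k$, Tr$(X)$ follows from the statements Un$(2^iX)$ with $X\le2^iX<k$.

A finite downward induction on the scale then proves the proposition.

### 4.3 Proof of Un$(Y)$

Put
$$X=Y^{3/2},\qquad j=\lfloor\sqrt X/2\rfloor,\qquad Z=\lfloor MY^{-0.7}/2\rfloor,\qquad b=\lfloor Zj/100\rfloor.$$
Then $3M$ is allowed at scale $X$, and $27M\le b\le\nu\sqrt j$. Consider the following conditions on a formula with clauses in $J_X(S,\sigma)$.

1. At most $\frac12\nu\exp(Y^{0.52})$ clauses have at most $\sqrt Y$ true literals.
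2. For every $D\subseteq S$ of size $Y\nu$, at most $X\nu$ clauses have at most $j$ variables in $D$.
3. The conclusion of Lemma 7(c) holds for $j$ and $b$.

Together they form an $(X,3M)$-typical property. For condition 1, use Lemma 7(a) and (2). For condition 2, Lemma 7(b) bounds each mean by $\nu$, so the failure probability is at most $2^{X\nu}(e/X)^{X\nu}$. Condition 3 fails with probability at most $e^{-20b}$.

The conditions are preserved when clauses are deleted. So by Tr$(X)$, except with probability $e^{-3M}$, they hold for $G_X\setminus E$ for some family $E$ with $|E|\le3M/Y$.

Call a clause *early* if it is unsatisfied at time $X$ and has fewer than $j$ variables in $S_X$. If $X\ge k$ there are no early clauses, since $j<Y<k$. Otherwise early clauses lie in $G_X\subseteq\mathcal N_X$. By Un$(X)$ with the empty list, there are at most $3MX^{-0.7}$ of them, except with probability $e^{-6M}$.

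We now *enlist* clauses during the run, in two ways.

* A clause that is unsatisfied at time $X$ is enlisted at the first moment between times $X$ and $Y$, inclusive, when exactly $j$ of its variables are unassigned. We do this only if at most $\sqrt Y$ of its literals have been revealed to be true by then.
* At time $Y$, every member of $\mathcal L$ with more than $j$ unassigned variables is enlisted.

Number the clauses in order of enlistment. When a clause is enlisted, *mark* $j$ of its unassigned variables. All ties are broken by a fixed rule.

Every member of $\mathcal N_Y$ that we have to count is early or enlisted. A clause enlisted in the first way has at most $j+\sqrt Y\le\sqrt X$ true literals, so it lies in $G_X$. It also has at most $j$ variables in $S_Y$. By condition 2, at most $R=\lceil2\nu\exp(Y^{0.6})\rceil$ clauses are therefore enlisted in total.

For each $Z$-element set $I\subseteq\{1,\dots,R\}$, define a sequence of bets. Suppose the variable about to be assigned is marked in an already enlisted clause whose number is in $I$. Then bet that its literal in the first such clause will be false.

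Each bet is lost with conditional probability $1/2$. By Hoeffding's inequality, the probability that at least $b$ bets are made and at most $b/4$ of the first $b$ are lost is at most $e^{-b/8}$. There are at most $(eR/Z)^Z\le\exp(2ZY^{0.6})$ sets $I$, and $b\ge ZY^{0.75}/201$. So, except with probability $e^{-b/9}\le e^{-3M}$, this happens for no $I$.

Suppose that $Z$ enlisted clauses lie in $\mathcal N_Y\setminus E$, and let $B\subseteq S_X$ be the set of their marked variables. Each of these clauses has at least $j$ variables in $B$ and at most $\sqrt Y\le j^{0.9}$ true literals. Condition 3 forces $|B|>b$. The corresponding sequence therefore makes more than $b$ bets, and it loses at most $Z\sqrt Y\le b/4$ of them. We have just excluded this.

The number of clauses to be counted is thus at most
$$Z+3M/Y+3MX^{-0.7}\le MY^{-0.7}.$$
The bound on $|\mathcal N_Y|$ follows from condition 1 and the bound on $|E|$. The total failure probability is at most $3e^{-3M}\le e^{-2M}$. ∎

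### 4.4 Proof of Tr$(X)$ for $X<k$

Put $d=MX^{-2/3}$. Let $\mathcal E$ be the event that $d$ changes do not suffice. Suppose that $\mathbb P(\mathcal E)>e^{-M}$, and put $\mathbb P^*=\mathbb P(\,\cdot\mid\mathcal E)$. We derive a contradiction for large $n$.

**The tree.** Let $Y_i=2^iX$ for $0\le i\le h$, where $Y_h<k\le2Y_h$. Take a tree whose root is at level $h$. A node at level $i\ge1$ has four children, at level $i-1$. A node at level $0$ has $K_0=\lceil4Xe^{\sqrt X}\rceil$ children, which are leaves.

There are $K=4^hK_0$ leaves, a number independent of $n$. At most $\exp(Y_i^{0.51})$ leaves lie below a node at level $i$.

A node at level $i$ carries a history up to time $Y_i$, and a leaf carries a complete run. Sample the history at the root from $\mathbb P^*$. Given the history at a node, continue it independently for each child, according to $\mathbb P^*$. Call the resulting law $\mathbb T^*$. Each leaf has law $\mathbb P^*$, and all leaves share the same $\Phi$. Define $\mathbb T$ in the same way from $\mathbb P$.

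For a leaf $w$, let
$$J^w=J_X(S^w_X,\sigma^w),\qquad O^w=J^w\cap\bigcup_{w'\ne w}J^{w'}.$$

**Step 1: comparing the two laws.** For an internal node $y$, let $f(y)$ be the $\mathbb P$-probability of $\mathcal E$ given the history at $y$. Let $c(y)$ be its number of children. On the support of $\mathbb T^*$,
$$\frac{d\mathbb T^*}{d\mathbb T}=\frac1{\mathbb P(\mathcal E)}\prod_{y\text{ internal}}f(y)^{1-c(y)}.$$
For each $y$ we have $\mathbb T^*(f(y)<e^{-2M})\le e^{-2M}/\mathbb P(\mathcal E)\le e^{-M}$. Also $\sum_y(c(y)-1)=K-1$. Hence, for every event $\mathcal A$,
$$\mathbb T^*(\mathcal A)\le e^{2MK}\,\mathbb T(\mathcal A)+o(1).\tag{7}$$

**Step 2: the overlaps have small intensity.** Let $w\ne w'$ have last common ancestor $y$, at scale $Y$. Given the history at $y$, the assignments $\sigma^w$ and $\sigma^{w'}$ are independent.

If $f(y)\ge e^{-2M}$, then the restriction of $\sigma^{w'}$ to $S_Y$ has density at most $e^{2M}$ with respect to the uniform law. The two assignments then differ on a set $D$ of size at least $Y\nu/4$, except with probability $e^{2M-Y\nu/8}=o(1)$.

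A literal on $D$ is true under one of the two assignments. So a clause of $J^w\cap J^{w'}$ has at most $2\sqrt X$ variables in $D$. By Lemma 7(b), with $\mathbb T^*$-probability $1-o(1)$, every leaf satisfies
$$\lambda|O^w|\le\nu\sum_i\exp(2Y_i^{0.51}-Y_i/8)\le d/4.\tag{8}$$

**Step 3: the overlaps contain few clauses of $\Phi$.** For $Y=Y_i$ and $a\in\Phi$, put
$$\pi_Y(a)=\mathbb P^*\big(a\in G_Y,\ |G_Y|\le\nu\exp(Y^{0.52})\ \big|\ \text{history at time }Y\big).$$
Set $\pi_Y=0$ on histories of $\mathbb P^*$-probability zero. Then $\sum_a\pi_Y(a)\le\nu\exp(Y^{0.52})$. The list
$$\mathcal L_Y=\{a:\pi_Y(a)\ge\exp(-Y^{0.55})\}$$
is therefore small enough for Un$(Y)$, whose conclusion fails with $\mathbb P^*$-probability at most $e^{-M}$.

Thus, with $\mathbb T^*$-probability $1-o(1)$, every leaf satisfies, for all $Y=Y_i$,
$$|G_Y|\le\nu\exp(Y^{0.52}),\qquad |G_Y\cap\mathcal L_Y|\le MY^{-0.7}.\tag{9}$$

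A clause of $\Phi\cap O^w$ lies in $G^w_Y\cap G^{w'}_Y$ for some $w'\ne w$, where $Y$ is the scale of their last common ancestor. Under (9), the clauses in the corresponding lists contribute at most $\sum_iMY_i^{-0.7}\le d/4$.

For a given $w'$, conditional independence bounds the expected number of unlisted common clauses, on the event (9), by
$$\mathbb E\sum_{a\notin\mathcal L_Y}\pi_Y(a)^2\le\nu\exp(Y^{0.52}-Y^{0.55}).$$
Summing over $w'$ gives at most $\nu\sum_i\exp(Y_i^{0.51}+Y_i^{0.52}-Y_i^{0.55})\le d/100$. By Markov's inequality,
$$\mathbb T^*\big(|\Phi\cap O^w|>d/2\big)\le0.04+o(1).\tag{10}$$

**Step 4: the contradiction.** Call a leaf $w$ *anomalous* if $\lambda|O^w|\le d/4$ and $\Phi\cap(J^w\setminus O^w)$ cannot be turned into a member of $\mathcal H(S_X^w,\sigma^w)$ by adding at most $d/2$ clauses. Let $\mathcal A$ be the event that at least $K/2$ leaves are anomalous.

Under $\mathbb T^*$, every leaf lies in $\mathcal E$. So a leaf is anomalous whenever (8) holds and $|\Phi\cap O^w|\le d/2$. By (10) and Markov's inequality, $\mathbb T^*(\mathcal A)\ge1/2$.

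Now realise $\mathbb T$ as follows. Give the initial part of the run, and each edge of the tree, its own independent uniform vector in $\{\pm1\}^n$. Read the values assigned during that part of the run from that vector. These vectors are independent of $\Phi$, and we condition on them.

All pairs $(S_X^w,\sigma^w)$ are then determined by the sets of unassigned variables at the internal nodes. A set at level $i$ is a subset of a previously specified set of size at most $2Y_i\nu$. The number of possible systems of sets is therefore at most
$$\prod_i2^{2Y_i\nu\,4^{h-i}}\le\exp(4^{h+1}X\nu)\le e^{MK}.$$

Fix one such system in advance. The sets $J^w\setminus O^w$ are disjoint, so the leaves are anomalous independently.

Each leaf is anomalous with probability at most $2e^{-10M}$. Indeed, if $\lambda|O^w|\le d/4$, the event $|\Phi\cap O^w|\le d/2$ has probability at least $1/2$ and is independent of $w$ being anomalous. The two events together imply $\Phi\cap J^w\notin\mathcal H(S_X^w,\sigma^w)$.

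A union bound gives
$$\mathbb T(\mathcal A)\le e^{MK}\,2^K\,(2e^{-10M})^{K/2}=O(e^{-4MK}).$$
By (7), $\mathbb T^*(\mathcal A)=o(1)$. This contradiction proves Tr$(X)$, and with it Proposition 8. ∎

## 5. Proof of Theorem 2

An adaptive rule may select every variable that ever becomes biased. We therefore construct one small set of variables outside which the biases stay small throughout a whole phase of the run.

**Proposition 9.** *Let $x<k$ be a scale, and put $\kappa=x^{1/10}$ and $M=\nu e^{-\kappa}$. Call the steps between times $2x$ and $x$ the phase. With $\mathbb P$-probability at least $1-e^{-M/2}$, the sum of $\alpha_t^2$ over the phase is at most $M/10$.*

*Proof.* Put
$$S=S_{2x},\qquad L=x^3,\qquad \tau=e^{-6\kappa},\qquad \epsilon_\ell=x^{4\ell}e^{-\kappa}.$$
Since $\omega\le\rho^{1/25}\le x^{0.08}$, we have $\epsilon_\ell\le e^{-0.9\kappa}$ for all $\ell\le\omega+1$.

Let $F$ be the current formula at time $2x$. Call a clause of $F$ *ordinary* if its length in $F$ is at most $L$, and *long* otherwise. Define $T_q$ using the ordinary clauses of $F$. Let $\Lambda_q$ be the corresponding expectation from Section 2.2, computed as for a fixed set $S$.

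**Four properties of the run.**

* **(E1)** At most $Mx^{-0.7}$ clauses are, at some step of the phase, unsatisfied and of current length at most $\sqrt x$.
* **(E2)** Let $j\in\{\sqrt x,2\sqrt x,4\sqrt x,\dots\}$, and let $B\subseteq S$ with $|B|\le M$. At most $201M/j$ clauses are, at some step of the phase, unsatisfied, of current length in $(j,2j]$, and with at most $j^{1/4}$ unassigned variables outside $B$.
* **(E3)** There are at most $\nu$ long clauses.
* **(E4)** There is a set $B_0\subseteq S$ with $|B_0|\le M/x$ such that, for every admissible grid profile $q$, all but $\nu e^{-3\kappa}$ literals outside $B_0$ satisfy $|T_q-\Lambda_q|\le\epsilon_0$.

For (E1), these clauses lie in $\mathcal N_x$ and have at most $\sqrt x$ variables in $S_x$. Apply Un$(x)$.

For (E2), these clauses lie in $G_{4j^2}$. They have at least $j/2$ variables in $B$ and at most $j^{1/4}$ true literals outside $B$. Apply Tr$(4j^2)$ to Lemma 7(c), with parameters $j/2$ and $b=M$. The count is at most $200M/j+M(4j^2)^{-2/3}$.

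For (E3), let $j\in\{L,2L,4L,\dots\}$. Apply Tr$(4j^2)$ to Lemma 7(c), with parameters $j$ and $b=2x\nu$, and take $B=S$. This shows that $F$ has at most $201x\nu/j$ clauses of length in $(j,2j]$. Sum over $j$.

For (E4), take $X=x^6$, so that $\sqrt X=L$. Consider the property that, for every subset of $S_X$ of size $|S_{2x}|$, the conclusion of Lemma 4(b) holds for its residual formula. Here the outside variables are set by $\sigma$, the length bound is $L$, the tolerance is $\epsilon_0$, and $s=\nu e^{-3\kappa}$.

This property involves only clauses of $J_X(S_X,\sigma)$. It is $(X,M)$-typical, because
$$2^{X\nu}(6/\tau)^{4x\nu}\exp\big(-\nu e^\kappa/(24\rho)\big)\le e^{-10M}.$$
By Tr$(X)$, it holds after changing at most $Mx^{-4}$ clauses. Let $B_0$ consist of the variables in $S$ of those changed clauses that have at most $L$ variables in $S$. This gives (E4).

Only values $j<k$ matter, so we have applied Proposition 8 a number of times that is independent of $n$. Hence (E1)–(E4) hold with probability at least $1-e^{-M/2}$. Assume that they do.

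**The induction.** Cut the phase into at most $2xe^\kappa$ *slots*, each consisting of at most $M$ consecutive steps. We construct sets $B_0\subseteq B_1\subseteq\dots\subseteq B_{\omega+1}\subseteq S$, common to all slots, with
$$|B_\ell|\le(\ell+1)Mx^{-1/3}\le M.$$
For each slot we also construct numbers $c_\ell(v)\in[0,1/2]$ such that, at every step of that slot,
$$|p^\ell_{l\to a}-c_\ell(v)|\le\epsilon_\ell\tag{11}$$
for every current occurrence $l\in a$ of a variable $v\notin B_\ell$.

For $\ell=0$ take $c_0\equiv1/2$. To obtain $B_{\ell+1}$, we add three groups of variables to $B_\ell$.

*Group 1: loud clauses.* Call a clause of current length $i$ *loud* at a step if it sends some message $u^\ell_{a\to l}>\tau/(Li^2)$. By (11), messages from variables outside $B_\ell$ are at most $0.51$. So a loud clause has at most
$$1+1.5\ln(2Li^2/\tau)\le10\kappa+3\ln i$$
unassigned variables outside $B_\ell$.

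For every clause that is ever loud during the phase, add these variables as they stand at its first loud step. If $i\le\sqrt x$, there are at most $11\kappa$ of them. If $i\in(j,2j]$ with $j\ge\sqrt x$, there are at most $j^{1/4}$. By (E1) and (E2), the number of variables added is at most
$$11Mx^{-0.6}+\sum_j201Mj^{-3/4}\le\tfrac12Mx^{-1/3}.$$
Afterwards, no unassigned variable outside $B_{\ell+1}$ ever occurs in a loud clause.

*Group 2: long clauses.* Let $v$ be the $i$-th last variable of a long clause $a$ to be assigned. While $v$ is unassigned and $a$ is unsatisfied, the current length of $a$ is at least $i$. Unless $a$ is loud, it then sends at most $\tau/i^2$ to $v$.

By (E3), these bounds sum to at most $2\tau\nu$ over all such pairs $(a,v)$. Add the variables for which they sum to more than $\epsilon_0$. There are at most $2\tau\nu/\epsilon_0=2Me^{-4\kappa}$ of them.

*Group 3: exceptions to (E4).* For each slot, define grid profiles $q\le q'$ on $S$ as follows.

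* On a variable assigned before the slot, both profiles equal $1$ on the false literal and $0$ on the true literal.
* On any other variable that lies in $B_\ell$ or is assigned during the slot, $q=0$ and $q'=1$.
* On the remaining variables, round the endpoints of $[c_\ell(v)-\epsilon_\ell,c_\ell(v)+\epsilon_\ell]\cap[0,1]$ outwards to the grid.

Both profiles are admissible, since $2M+8x\nu\epsilon_\ell\le\nu$. Also $\|q'-q\|_1\le4M+16x\nu\epsilon_\ell\le20x\nu\epsilon_\ell$. By Lemma 4(a) and $\rho\le x^2$,
$$\Lambda_{q'}-\Lambda_q\le120x^3\epsilon_\ell .$$
Add the variables of all literals that are exceptional in (E4) for one of these profiles. Over all slots there are at most $4xMe^{-\kappa}$ of them.

The three groups together contain at most $Mx^{-1/3}$ variables, as required.

**Verifying (11) for $\ell+1$.** Fix a step in a slot, an unassigned variable $v\notin B_{\ell+1}$, and a literal $l\in\{v,\bar v\}$. For an ordinary clause $a\ni l$ of $F$, let $\eta$ be the product of the current messages $p^\ell_{l'\to a}$ from its other unassigned literals. Put $\eta=0$ if $a$ is already satisfied. By construction,
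$$\prod_{l'\in a\setminus\{l\}}q(l')\le\eta\le\prod_{l'\in a\setminus\{l\}}q'(l').$$

The clause $a$ is not loud, so its contribution $-\ln(1-\eta)$ to $H^\ell(l)$ is at most $\tau/L$. The contribution therefore equals $\chi_{|a|}(\eta)$, where $|a|\le L$ is the length of $a$ in $F$.

Thus the ordinary clauses contribute between $T_q(l)$ and $T_{q'}(l)$ to $H^\ell(l)$. The long clauses contribute at most $\epsilon_0$. Omitting one clause changes the sum by at most $\tau\le\epsilon_0$. Consequently $H^\ell(l)$ and all the $H^\ell_a(l)$ lie within
$$120x^3\epsilon_\ell+3\epsilon_0\le\epsilon_{\ell+1}/2$$
of $\Lambda_q(v)$, for both choices of $l$.

By regularity, (11) holds for $\ell+1$ with $c_{\ell+1}(v)=\psi(\Lambda_q(v),\Lambda_q(v))\le1/2$. This completes the induction.

The same estimate with $\ell=\omega$ shows that $|\alpha_t|\le\epsilon_{\omega+1}$ whenever the selected variable is outside $B_{\omega+1}$. Each variable is selected only once, so
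$$\sum_{t\in\text{phase}}\alpha_t^2\le(\omega+2)Mx^{-1/3}+x\nu e^{-1.8\kappa}\le M/10.\qquad∎$$

**Proof of Theorem 2.** The selection rule is deterministic, so $\beta_t=\alpha_t^2$. Put $x_0=\sqrt\rho$. The first $t_0$ steps split into the phases with $x_i=2^ix_0<k$. Their parameters $M_i=\nu\exp(-x_i^{1/10})$ satisfy $M_{i+1}\le M_i/2$.

Stop at the first step at which the running sum of $\alpha_t^2$ within some phase $i$ exceeds $M_i/10$. The earlier phases have larger indices, so the total up to and including this step is at most $M_i/5+1$. By Proposition 9 and Lemma 5(a), the $\mathbb Q$-probability of stopping in phase $i$ is at most
$$\big(e^{M_i/5+1-M_i/2}\big)^{1/2}=e^{-\Omega(n)}.$$

The number of phases does not depend on $n$. If we never stop, then $\sum_{t\le t_0}\beta_t\le M_0/5\le\nu$. Thus (3) holds. Since $\sqrt{2x_0/\rho}\le2\rho^{-1/4}$, Lemma 5(b) proves the theorem. ∎
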